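\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Surf}{\mathbb{S}}

\begin{document}

\title{Metric Dimension and Diameter in Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{metric dimension, diameter, order, planar graph, graph minor, distance profile}
\subjclass[2020]{05C12, 05C35, 05C83}

\begin{abstract}
The \emph{metric dimension} of a connected graph is the least number of vertices whose distances distinguish all of its vertices. The largest order of a graph with metric dimension $\beta$ and diameter $D$ is known exactly, and is exponential in $\beta$. We study this maximum in minor-closed classes. Our first result is that graphs of Euler genus $g$ have order $O((\beta+g)D^3)$. In particular, the maximum for planar graphs is $\Theta(\beta D^3)$, where the best upper bound was $O(\beta D^4)$. Our second result is that $K_h$-minor-free graphs have order $O_h(\beta D^h)$, where the best bound linear in $\beta$ was $O_h(\beta D^{3h-3})$. The exponent cannot be lowered below $h-1$, and we reach $h-1$ for $h=5$.
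\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph\footnote{Graphs are finite and undirected. Auxiliary graphs may have loops, parallel edges and positive integer edge lengths; the length of a walk is the sum of the lengths of its edges. Distance is denoted by $\dist$. A set of at most three pairwise adjacent vertices is also regarded as a vertex, edge or triangle of the graph.}. A set $S\subseteq V(G)$ is \emph{resolving} if no two vertices of $G$ have the same distance to every vertex of $S$. The least size of a resolving set is the \emph{metric dimension} of $G$. These notions go back to Slater \cite{Slater} and to Harary and Melter \cite{HM}.

Hernando, Mora, Pelayo, Seara and Wood \cite{HMPSW} showed that a graph with metric dimension $\beta$ and diameter $D\geq2$ has at most
\[
\left(\left\lfloor\tfrac{2D}{3}\right\rfloor+1\right)^\beta+\beta\sum_{i=1}^{\lceil D/3\rceil}(2i-1)^{\beta-1}
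\]
vertices, and that equality can hold. Their extremal graphs are parts of a $\beta$-dimensional grid with diagonals, so their theorem can be improved only by restricting the graph. Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau \cite{BDFHMP} began the study of minor-closed classes. Two questions are central. How many vertices can a graph with metric dimension at most $\beta$ and diameter at most $D$ have
\begin{itemize}
\item if it is planar, or more generally has Euler genus $g$?
\item if it has no $K_h$ minor?
\end{itemize}

For planar graphs, \cite{BDFHMP} gives the bound $O(\beta^4D^4)$, and examples with $\beta=3$ and order $\Theta(D^3)$. Joret and Rambaud \cite{JR} proved the bound $O(\beta D^4)$, and the bound $O_g(D^4(D+\beta))$ for Euler genus $g$.

Our first contribution is the bound $O((\beta+g)D^3)$, proved in Section~\ref{sec:surf}. For planar graphs and $\beta\geq3$ it answers the first question up to a constant factor. The main input is the recent theorem of Fredslund-Hansen, Mozes and Weimann \cite{FMW} on distances to a single face of a plane graph.

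For $K_h$-minor-free graphs, \cite{BDFHMP} gives the bound $(\beta D+1)^{h-1}+1$. Joret and Rambaud \cite{JR} proved the bound $O_h(\beta D^{h^2-1})$. Beaudou, Bok, Foucaud, Quiroz and Raymond \cite{BBFQR} improved this to $O_h(\beta D^{3h-3})$. They also obtained $O_t(\beta D^{t+1})$ for treewidth $t$, which settles the case $h\leq4$.

Our second contribution is the bound $O_h(\beta D^h)$, proved in Section~\ref{sec:minor}. The new ingredient is an analysis of shortest paths that pass repeatedly through a vortex. The examples in Section~\ref{sec:lower} have order $\Omega_h(\beta D^{h-1})$. We match them for $h=5$. For $h\geq6$ a gap of a factor $D$ remains, and we do not know whether $O_h(\beta D^{h-1})$ holds.

Both upper bounds are proved for distance profiles, the setting of \cite{JR,BBFQR}. In that language, planar graphs have profile complexity $\Theta(r^3)$. This closes the gap between $r^3$ and $r^4$ left in \cite{JR}.

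\section{Graphs on Surfaces}\label{sec:surf}

Fix an integer $r\geq1$. The \emph{profile} of a vertex $v$ on a set $A\subseteq V(G)$ is the function $a\mapsto\min\{\dist(v,a),r+1\}$ on $A$. Let $p_r(G,A)$ be the number of distinct profiles. If $S$ is resolving and $G$ has diameter at most $D$, then $|V(G)|=p_D(G,S)$. So in each of our two theorems the second statement follows from the first.

\begin{thm}\label{thm:surf}
If $G$ has Euler genus $g$ and $A\neq\emptyset$, then $p_r(G,A)=O((|A|+g)r^3)$. Hence a connected graph with Euler genus $g$, metric dimension $\beta\geq1$ and diameter $D$ has $O((\beta+g)D^3)$ vertices. The implied constants are absolute.
\end{thm}

\subsection{Discs}

For later use we count slightly more than vertices. A \emph{source} in a graph is a function $\sigma$ from a clique, its \emph{support}, to the non-negative integers. Put $\dist(\sigma,a):=\min_q(\sigma(q)+\dist(q,a))$, and define the profile of $\sigma$ accordingly. A vertex is a source with value $0$.

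We use the following standard fact.
\begin{itemize}
\item[(X)] If $a,b,c,d$ occur in this order on the outer facial walk of a connected plane graph, then every $ac$-walk meets every $bd$-walk.
\end{itemize}

The next lemma is the theorem of \cite{FMW}, extended to edge lengths and sources. We include a proof. Like theirs, it combines the crossing argument of Li and Parter \cite{LP} with a count of branchings.

\begin{lem}\label{lem:disc}
Let $H$ be a connected plane graph whose outer face is bounded by a cycle $C$ of length $L$. Up to additive constants, the sources of $H$ have at most $13L^2$ distance functions on $C$.
\end{lem}

\begin{proof}
Let $f_1,f_2$ be the distance functions of two sources, each shifted by some constant, and let $\delta:=f_1-f_2$. We claim that if $a,b,c,d$ lie in this order on $C$, then
\begin{equation}\label{eq:four}
\max\{\delta(a),\delta(c)\}\geq\min\{\delta(b),\delta(d)\}.
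\end{equation}
Take shortest paths from the first source to $a$ and $c$, and from the second to $b$ and $d$. Each pair starts in a clique, so its vertices induce a connected subgraph. By (X), the two pairs share a vertex; say the paths to $a$ and $b$ do. Exchanging their ends gives $f_1(b)+f_2(a)\leq f_1(a)+f_2(b)$. This proves \eqref{eq:four}.

A \emph{pattern} on $T\subseteq V(C)$ is the restriction to $T$ of a distance function, up to additive constants. Suppose that $|T|=t\geq3$, and note that $t\leq L$. There are consecutive vertices $y^-,y,y^+$ of $T$ that span an arc of $C$ of length at most $2L/t$. Normalise the patterns to vanish at $y^-$. Call a pattern $f$ \emph{low} if some pattern $f'$ agrees with it on $T\setminus\{y\}$ and has $f'(y)>f(y)$. Removing $y$ from $T$ decreases the number of patterns by the number of low patterns.

Suppose that low patterns $f_1,f_2$ agree at $y$ and at $y^+$. Then $f_1-f_2'$ vanishes at $y^-$ and $y^+$, and is negative at $y$. By \eqref{eq:four}, $f_1(b)\geq f_2'(b)=f_2(b)$ for every other $b\in T$. By symmetry $f_1=f_2$. Hence there are at most $(4L/t+1)^2\leq25L^2/t^2$ low patterns.

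There are at most $2L+1$ patterns on two vertices. So the number of patterns on $V(C)$ is at most $2L+1+25L^2\sum_{t\geq3}t^{-2}\leq13L^2$.
\end{proof}

\subsection{Cutting a Surface}

Let $\Surf$ be a connected compact surface of Euler genus $g$, possibly with boundary. An embedded graph $H$ \emph{triangulates} $\Surf$ if $\partial\Surf$ is a union of edges and every face is an open disc with at most three sides. We call these faces \emph{triangles}. Suppose that the edges have length at most $r+1$, that $R\subseteq V(H)$ contains all vertices on $\partial\Surf$, and that every vertex is within distance $r$ of $R$. Fix a spanning forest $F$ of shortest paths to $R$, with one vertex of $R$, the \emph{root}, in each component.

For a set $\TT$ of triangles, the \emph{skeleton} $\Sigma=\Sigma(\TT)$ consists of the edges of these triangles and the paths in $F$ from their vertices to $R$. Its \emph{cells} are the components of $\Surf\setminus(\Sigma\cup\partial\Surf)$. A vertex of $\Sigma$ on $\partial\Surf$ is a \emph{cut}. Cuts are roots, so there are at most $3|\TT|$ of them. A \emph{run} is a stretch of $\partial\Surf$ between consecutive cuts that is not an edge of $\Sigma$.

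The next lemma is a form of the tree--cotree decomposition; see \cite{Eppstein}.

\begin{lem}\label{lem:cut}
Let $\TT_0$ be a set of triangles that meets every component of $\partial\Surf$ and every vertex of $R\setminus\partial\Surf$. Give the triangles non-negative weights with sum $\omega$, and let $\mu>0$. There is a set $\TT\supseteq\TT_0$ with $|\TT|=O(|\TT_0|+g+\omega/\mu)$ such that:
\begin{enumerate}
\item[(a)] $\Sigma(\TT)$ has at most $4|\TT|$ cells, and each is an open disc;
\item[(b)] the boundary walk of each cell consists of at most two runs and of edges of $\Sigma(\TT)$ of total length at most $8r$;
\item[(c)] each cell that has a run has weight at most $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph whose nodes are the triangles, with an edge across each edge of $H$ that lies neither in $F$ nor in $\partial\Surf$. Each tree of $F$ meets $\partial\Surf$ in at most one point, so $\Gamma$ is connected. Let $\Gamma_0$ be a spanning tree of $\Gamma$, and let $\partial\Surf$ have $c$ components. By Euler's formula, $\Gamma$ has $|R\setminus\partial\Surf|+g+c-1=O(|\TT_0|+g)$ edges outside $\Gamma_0$.

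Start with $\TT_0$, and add both ends of each of these edges. Next add at most $\omega/\mu$ nodes whose removal from $\Gamma_0$ leaves components of weight at most $\mu$. These are found by repeatedly cutting off a lowest subtree of weight more than $\mu$. Finally add the branch nodes of the subtree of $\Gamma_0$ spanned by the chosen nodes, which at most doubles their number. Call the result $\TT$. There are at most $3|\TT|$ components of $\Gamma_0-\TT$, and each sends one or two edges to $\TT$.

Each triangle in $\TT$ is a cell without a run. Let $K$ be a component of $\Gamma_0-\TT$. Gluing its triangles along the edges of $K$ gives a polygon. The edges of $F$ outside $\Sigma$ form subtrees, each attached to $\Sigma\cup\partial\Surf$ at one vertex, and all triangles around such a subtree lie in one component. Gluing along these edges, starting from the leaves, keeps the interior of the polygon an open disc. This disc is a cell, which proves (a) and (c).

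Its boundary walk consists of runs, of one or two edges outside $F$ shared with triangles of $\TT$, and of stretches in $F$. A vertex of degree $1$ in $\Sigma\cup\partial\Surf$ is surrounded by a triangle of $\TT$, so the walk never turns back. Hence each stretch is a path of length at most $2r$, and at most $r$ if it ends at a root. Between two successive runs the walk uses an edge of $\Sigma$. It then uses one outside $F$, since no path in $F$ joins two roots. So there are at most two runs, and the other edges have total length at most $2(r+1)+4r\leq8r$.
\end{proof}

To \emph{cut open} a cell means to regard it as the interior of a closed disc bounded by a cycle. Repeated vertices on its boundary walk become distinct copies.

\subsection{Proof of the Upper Bound}

Theorem~\ref{thm:surf} is a special case of the following lemma.

\begin{lem}\label{lem:surf}
Let $H$ be embedded in a closed surface of Euler genus $g$, with edge lengths at most $r+1$, and let $\emptyset\neq A\subseteq V(H)$. The sources supported on a vertex, on an edge, or on a triangle bounding a disc face have $O((|A|+g)r^3)$ profiles on $A$.
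\end{lem}

\begin{proof}
Delete the vertices at distance more than $r$ from $A$, also from the supports. Triangulate the surface by adding edges of length $r+1$. No profile changes, and each non-empty support now lies on a triangle. Apply Lemma~\ref{lem:cut} with $R=A$, one triangle at each vertex of $A$, and zero weights. We obtain $O(|A|+g)$ cells, each with boundary length at most $8r$.

Consider the sources on the triangles of one cell, and cut this cell open. Since $A$ lies on the skeleton, the profile of such a source is determined by its distance function $f$ on the boundary cycle, measured inside the disc. If $\min f>r$, the profile is constantly $r+1$. Otherwise Lemma~\ref{lem:disc} leaves at most $13(8r)^2(r+1)$ possibilities for $f$.
\end{proof}

\section{Graphs with an Excluded Minor}\label{sec:minor}

In this section all implied constants depend only on $h$.

\begin{thm}\label{thm:minor}
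Let $h\geq5$. If $G$ is $K_h$-minor-free and $A\neq\emptyset$, then $p_r(G,A)=O(|A|r^h)$. Hence a connected $K_h$-minor-free graph with metric dimension $\beta\geq1$ and diameter $D$ has $O(\beta D^h)$ vertices. For $h=5$ the exponent can be lowered to $4$.
\end{thm}

\subsection{Guards and Pieces}

Following \cite{JR}, say that $X$ \emph{guards} a vertex $v$ if, for every $a\in A$ with $\dist(v,a)\leq r$, some shortest $va$-path meets $X$. The profile of $v$ on $A$ is then determined by its profile on $X$. The next lemma rests on the bound of Bousquet and Thomass\'e \cite{BT} for the VC-dimension of balls.

\begin{lem}[\cite{BDFHMP,JR}]\label{lem:vc}
If $G$ is $K_h$-minor-free, then $p_r(G,X)\leq((r+1)|X|)^{h-1}+1$. In particular, the vertices guarded by a set of bounded size have $O(r^{h-1})$ profiles on $A$.
\end{lem}

A \emph{decomposition} of $G$ into \emph{pieces} is a tree-decomposition together with a graph $W$ on each bag. This graph contains the edges of $G$ in the bag, and every adhesion set of the bag is a clique in it. Equivalently, $G$ is a clique-sum of the pieces. The following reduction is essentially the one used for bounded treewidth in \cite{BBFQR}.

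\begin{lem}\label{lem:tree}
Let $G$ be $K_h$-minor-free, with a decomposition whose adhesion sets have size $O(1)$. There are sets $A_1,\dots,A_t$, each contained in a piece, with $t+\sum_i|A_i|=O(|A|)$ and $p_r(G,A)\leq\sum_ip_r(G,A_i)+O(|A|r^{h-1})$.
\end{lem}

\begin{proof}
Assign each $a\in A$ to a node whose bag contains it. Let $T$ be the subtree spanned by these nodes. Mark them and the branch nodes of $T$, so at most $2|A|$ nodes are marked. For a marked node $x$, let $A_x$ consist of the vertices assigned to $x$ and the adhesion sets of the edges of $T$ at $x$. Then $\sum_x|A_x|=O(|A|)$.

Let $v$ be a vertex, and let $x$ be the node of $T$ nearest to some bag containing $v$. If $x$ is marked, then $A_x$ guards $v$. Otherwise $x$ lies inside one of at most $2|A|$ paths of $T$ between consecutive marked nodes. The adhesion sets of the first and last edges of this path together guard $v$, and Lemma~\ref{lem:vc} applies.
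\end{proof}

So it suffices to treat a set $A$ inside one piece $W$. Give each edge $uu'$ of $W$ the length $\min\{\dist_G(u,u'),r+1\}$. A distance between vertices of $W$ that is at most $r$ in one of $G$ and $W$ is then the same in the other. Each $v\in V(G)$ has a clique $Q_v$ of $W$ that separates it from $W$: either $\{v\}$ or an adhesion set. The profile of $v$ on $A$ is that of the source $q\mapsto\min\{\dist_G(v,q),r+1\}$ on $Q_v$.

The case $h=5$ now follows. By Wagner's theorem \cite{Wagner}, $G$ has a decomposition with adhesion sets of size at most $3$, whose pieces are plane triangulations or have at most eight vertices. By splitting along separating triangles, we may assume that every triangle of a plane piece bounds a face. Lemmas~\ref{lem:surf}, \ref{lem:vc} and \ref{lem:tree} give $p_r(G,A)=O(|A|r^4)$.

For general $h$ we use a form of the structure theorem of Robertson and Seymour \cite{RS}. A \emph{vortex} of depth $k$ is a graph with distinct \emph{boundary vertices} $x_1,\dots,x_n$ and a path-decomposition $B_1,\dots,B_n$, such that $x_i\in B_i$ and $|B_i|\leq k$. From now on, \emph{bag} refers to these sets. A graph $W$ is \emph{$k$-almost-embedded} if it has a set $Z$ of at most $k$ \emph{apices} with the following properties.
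\begin{itemize}
\item $W-Z$ is the union of a graph $W_0$, embedded in a closed surface of Euler genus at most $k$, and at most $k$ disjoint vortices of depth $k$.
\item Each vortex meets $W_0$ exactly in its boundary vertices. These lie in order on the boundary of a closed disc that is otherwise disjoint from $W_0$. The discs are pairwise disjoint.
\end{itemize}
A vertex of $W_0$ is \emph{plain} if it lies in no vortex. An apex is \emph{major} if it has a plain neighbour.

\begin{thm}[Dvo\v{r}\'ak and Thomas {\cite[Theorem 12]{DT}}]\label{thm:DT}
For each $h\geq5$ there is $k$ such that every $K_h$-minor-free graph has a decomposition into $k$-almost-embedded pieces. In each piece at most $h-5$ apices are major, and every triangle of $W_0$ bounds a disc face.
\end{thm}

Any $t$ vertices of such a piece span $O(t)$ edges. So its cliques have size $O(1)$, and any $t$ vertices span $O(t)$ cliques. By Lemma~\ref{lem:tree}, it remains to prove that
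\begin{equation}\label{eq:goal}
N:=p_r(G,A)=O(mr^h)\quad\text{whenever }A\subseteq V(W)\text{ and }m:=|A|\geq1,
\end{equation}
for a piece $W$ as in Theorem~\ref{thm:DT}. If $W_0$ contains $K_4$, then its four triangles bound faces and $W_0=K_4$. In this case, or if $W_0$ is empty, $W$ has bounded size and Lemma~\ref{lem:vc} applies. So we assume that $W_0$ is non-empty and contains no $K_4$. By adding a vertex to $A$, we also assume that $A$ meets $W_0$.

The plan is to cut the neighbourhood of the vortices into pockets that each account for few profiles. We then show that most pockets have a guard of bounded size. The rest of the graph is handled by Lemma~\ref{lem:surf}.

\subsection{Regions and Pockets}

Choose $N$ vertices of $G$ with distinct profiles, and call them \emph{representatives}. Break ties between shortest paths in $W$ by an infinitesimal perturbation of the lengths, so that any two vertices have one \emph{preferred} shortest path. Subpaths of preferred paths are preferred. Hence:
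\begin{itemize}
\item[(U)] The intersection of two preferred paths is empty or a path.
\end{itemize}
For each representative $v$ and each $a\in A$ with $\dist_G(v,a)\leq r$, choose $q\in Q_v$ on a shortest $va$-path. Let $P(v,a)$ be the preferred $qa$-path.

Let $R$ consist of the boundary vertices and the vertices of $A$ in $W_0$. From a copy of $W_0$, delete the vertices at distance more than $r$ from $R$ in $W_0$. No deleted vertex lies on a path $P(v,a)$ that avoids $Z$. Remove the interiors of the vortex discs. Add \emph{dummy} edges of length $r+1$, first along the boundaries of these discs, and then so as to triangulate the surface. We apply Lemma~\ref{lem:cut} twice to this triangulation, with the same forest.

For the first application use zero weights, and let $\TT_0$ contain:
\begin{itemize}
\item a triangle at each plain vertex of $A$;
\item for each vortex vertex $a\in A$, a triangle at some $x_i$ with $a\in B_i$;
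\item the triangle on the boundary edge $x_nx_1$ of each vortex.
\end{itemize}
We obtain a set $\TT_1$ of size $O(m)$, with skeleton $\Sigma_1$. Its cells that have a run are the \emph{regions}.

Every run is now a sequence $x_p,\dots,x_q$ with $p<q$. The \emph{end bags} of such a sequence are $B_p$ and $B_q$. The definition of a path-decomposition gives the following, for all $p\leq q$.
\begin{itemize}
\item[(V)] A path that avoids $Z\cup B_p\cup B_q$ can leave $B_p\cup\dots\cup B_q$ only along an edge of $W_0$, from a vertex $x_j$ with $p<j<q$.
\end{itemize}
A \emph{route} of $v$ is obtained from a path $P(v,a)$ that avoids $Z$, by stopping at the first vertex that lies on $\Sigma_1$ or in the bag of a cut of $\Sigma_1$. There is such a vertex, since $a$ is one.

For the second application, start from $\TT_1$ and let $\mu>0$ be a parameter. Consider each representative $v$ and each $u\in Q_v\setminus Z$ that was not deleted. If $u$ is plain, put weight $1$ on a triangle at $u$. Otherwise put weight $1$ on a triangle at some $x_i$ with $u\in B_i$. The total weight is $O(N)$. We obtain $\TT_2\supseteq\TT_1$ with
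\begin{equation}\label{eq:M}
M:=m+|\TT_2|\leq c_1(m+N/\mu).
\end{equation}
Here and below, the constants do not depend on $\mu$. A cell of the new skeleton that has a run is a \emph{pocket}. The one or two walks that form the rest of its boundary are its \emph{mouths}.

Suppose that a subpath of a route is drawn inside a pocket, apart from its ends, and that both ends lie on mouths of this pocket. Add the subpath to the skeleton. If its ends are on the same mouth, it cuts off a cell without a run. The mouth does not get longer, because the subpath is a shortest path of length at most $r$. If its ends are on different mouths, it splits a pocket with two runs into two pockets with one run each. Repeat this step while possible. The cuts and the runs do not change. At the end:
\begin{itemize}
\item[(P1)] There are at most $3M$ pockets. The mouths of each have total length at most $9r$.
\item[(P2)] If a route enters the interior of a pocket from a mouth, then it next meets the boundary of the pocket at an inner vertex of a run.
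\end{itemize}

For a pocket $\Lambda$, let $V_\Lambda$ consist of the vertices drawn inside $\Lambda$, and the vertices that lie in a bag of a run of $\Lambda$ but not in its end bags. A representative $v$ \emph{belongs} to $\Lambda$ if $Q_v$ meets $V_\Lambda$. In that case $v$ put weight on the cell of $\Sigma(\TT_2)$ containing $\Lambda$. So:
\begin{itemize}
\item[(P3)] At most $\mu$ representatives belong to each pocket.
\end{itemize}

\subsection{Escaping from a Pocket}

Fix a region $\Phi$ and cut it open. Its boundary consists of at most two runs of $\Sigma_1$, which form the \emph{shore}, and at most two \emph{arcs} of length at most $8r$.

For a pocket $\Lambda$ in $\Phi$, let $K_\Lambda$ consist of $Z$ and the end bags of the runs of $\Lambda$ and of $\Phi$. Thus $|K_\Lambda|\leq9k$. Every undeleted neighbour of $V_\Lambda$ lies in $V_\Lambda$, in $K_\Lambda$, or on a mouth of $\Lambda$. Let $v$ belong to $\Lambda$, and consider a route of $v$ that avoids $K_\Lambda$. Since $Q_v$ is a clique, the route starts in $V_\Lambda$ or on a mouth. By (V), it stays in $\Phi$ and the bags of the shore, and it ends on an arc.

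The part of this route from its last vertex on a mouth of $\Lambda$ onwards is an \emph{escape} from $\Lambda$. An escape is a preferred path that avoids the interior of $\Lambda$. If it contains a shore vertex, then it \emph{lands} at the first one, and its part up to that vertex is its \emph{approach}.

Two planar lemmas control the escapes. The first is based on the usual Monge inequality.

\begin{lem}\label{lem:funnel}
Let the outer facial walk of a connected plane graph $J$ be a walk $Y$ of length $\ell$ followed by a walk $X$. The vertex sequence of $X$ splits into at most $2\ell+1$ intervals, each of which has a \emph{funnel}: a vertex of $J$ that lies on a shortest $cy$-path for every $c$ in the interval and every $y$ on $Y$.
\end{lem}

\begin{proof}
Let $X$ go from $y_1$ to $y_2$, and let $\phi(c):=\dist(c,y_1)-\dist(c,y_2)$. Thus $|\phi|\leq\ell$. If $c_1$ precedes $c_2$ on $X$, then by (X) a shortest $c_1y_2$-path and a shortest $c_2y_1$-path meet at a vertex $z$. Exchanging their ends shows that $\phi(c_1)\leq\phi(c_2)$.

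Take the maximal intervals on which $\phi$ is constant, and let $c_1,c_2$ be the ends of one of them. Equality holds in the exchange, so all four walks $c_izy_j$ are shortest paths. Let $c$ be in the interval and $y$ on $Y$. By (X), a shortest $cy$-path meets the walk $c_1zc_2$ at some $s$, and the walk $y_1zy_2$ at some $t$. The walk $szt$ is a shortest path, so it can replace the part between $s$ and $t$.
\end{proof}

We apply Lemma~\ref{lem:funnel} in two ways to each arc $Y$.

First, let $J$ be the whole disc $\Phi$. Partition the shore into \emph{segments}. Each segment is either a single cut of $\Sigma(\TT_2)$, or a sequence of consecutive vertices containing no cut. Each lies within one interval for each arc. Over all regions, $O(M+mr)$ segments suffice.

Second, delete from $\Phi$ the interiors of the pockets, and the edges and inner vertices of their runs. Let $J$ be the component containing $Y$. The pockets lie in the outer face of $J$. So the outer side of $Y$ and the mouths contained in $J$ are non-overlapping parts of its outer facial walk. Call a pocket \emph{regular} if, for each arc, each of its mouths in $J$ lies within one interval. Each region has $O(r)$ irregular pockets, so there are $O(mr)$ in all.

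In both cases, a path of length at most $r$ in $J$ has no dummy edge. Hence, if a subpath of $P(v,a)$ lies in $J$ and joins an interval to $Y$, then the funnel of that interval lies on a shortest $va$-path of $G$.

\begin{lem}\label{lem:fence}
Let $x_p,x_i,x_q$ lie on one run of $\Phi$, with $p<i<q$. Let $\gamma$ be a curve in the closed disc $\Phi$ from $x_p$ to $x_q$. If an escape contains $x_i$, then its part from $x_i$ onwards meets $\gamma$ or $B_p\cup B_q$.
\end{lem}

\begin{proof}
Suppose that this part avoids $B_p\cup B_q$. Let $x_j$ be its last vertex with $p<j<q$. By (V), it continues from $x_j$ inside the disc until it reaches a boundary point outside the stretch from $x_p$ to $x_q$. So it meets $\gamma$.
\end{proof}

An \emph{arrow} is a pair $(\Lambda,S)$ such that some escape from the pocket $\Lambda$ lands in the segment $S$.

\begin{lem}\label{lem:arrows}
Over all regions, there are $O(M+mr)$ arrows.
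\end{lem}

\begin{proof}
Represent each pocket of $\Phi$ by the midpoint of the first edge of one of its runs, and each segment by one of its vertices. The arrows become chords of the circle $\partial\Phi$. Capoyleas and Pach \cite{CP} proved that $n$ points on a circle span at most $2tn$ chords if no $t+1$ of the chords cross pairwise. So it suffices to bound the size $t$ of a family of pairwise crossing arrows. Their pockets are distinct, and so are their segments.

Each segment lies strictly inside a run of at most one pocket, and a digraph with out-degrees at most $1$ is $3$-colourable. So we can keep $t/3$ arrows such that no segment lies strictly inside a run of the pocket of another arrow. Of these, keep $t/6$ whose segments lie on the same run of $\Phi$.

Choose an escape for each arrow. Extend its approach backwards, by a curve inside its pocket, to the point representing the pocket. The resulting curves have interleaved ends, so they meet pairwise. By (P2), no approach enters the pocket of another arrow. Hence the approaches themselves meet pairwise.

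Let $P,P'$ be two of the escapes. Let $s$ lie on both approaches, and let $P$ land at $x_i$. We claim that $P$, from $x_i$ onwards, is disjoint from $P'$. Otherwise, by (U), $P'$ contains the subpath of $P$ from $s$ to $x_i$, whose only shore vertex is $x_i$. Since $P'$ has no shore vertex before $s$, it also lands at $x_i$. This is impossible, as the segments are distinct.

Let $x_p$ and $x_q$ be the two extreme landing vertices. Their approaches contain a curve $\gamma$ from $x_p$ to $x_q$. By the claim and Lemma~\ref{lem:fence}, the other escapes meet $B_p\cup B_q$ in distinct vertices. Thus $t/6\leq2k+2$.
\end{proof}

\begin{lem}\label{lem:exits}
Let $(\Lambda,S)$ be an arrow. Consider the escapes from $\Lambda$ that land in $S$, avoid the end bags of $S$, and contain a further shore vertex after their last vertex in $S$. These escapes have only $O(1)$ distinct last vertices in $S$.
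\end{lem}

\begin{proof}
Take such escapes with distinct last vertices in $S$. Split each at this vertex into a \emph{head} and a \emph{tail}, both containing it. By Ramsey's theorem, it suffices to bound their number $t$ in two cases.

\textbf{Case 1.} The tails are pairwise disjoint. By (V), each tail runs inside the disc from $S$ to its next shore vertex. For at least $t/2$ tails this vertex lies on the same run of $\Phi$. Let $x_p$ and $x_q$ be the two extreme ones. Let $\gamma$ go from $x_p$ back along its tail to $S$, then along $S$, and then along the other tail to $x_q$. The remaining tails never return to $S$, so they avoid $\gamma$ after their first vertex. By Lemma~\ref{lem:fence} they meet $B_p\cup B_q$. Thus $t/2\leq2k+2$.

\textbf{Case 2.} The tails meet pairwise. Let $P,P'$ be two of the escapes, with last vertices $u\neq u'$ in $S$, and let $s$ lie on both tails. We claim that the head of $P$ is disjoint from $P'$. Otherwise, by (U), $P'$ contains the subpath of $P$ from $u$ to $s$. On $P'$, the vertex $u\in S$ precedes $u'$, and $s$ does not. So $u'$ lies on this subpath, and hence after $u$ on $P$. This contradicts the choice of $u$.

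In particular, the heads are disjoint. Let $x_p,x_q\in S$ be the two extreme landing vertices. Join their approaches by a curve inside $\Lambda$, to obtain a curve $\gamma$ from $x_p$ to $x_q$. The other escapes avoid $\gamma$, so by Lemma~\ref{lem:fence} each contains a vertex of $B_p\cup B_q$. By (V), applied to the end bags of $S$, this vertex lies on its head. Thus $t\leq2k+2$.
\end{proof}

\begin{lem}\label{lem:guard}
If a regular pocket $\Lambda$ is in at most $\lambda\geq1$ arrows, then one set of size $O(\lambda)$ guards all the representatives that belong to $\Lambda$.
\end{lem}

\begin{proof}
Take $K_\Lambda$ and the at most four funnels of the mouths of $\Lambda$. For each arrow $(\Lambda,S)$, add the end bags of $S$, the at most two funnels of $S$, and the vertices from Lemma~\ref{lem:exits}.

Let $v$ belong to $\Lambda$, and suppose that $P(v,a)$ avoids $K_\Lambda$. Then it yields an escape. If the escape has no shore vertex, then by (P2) it enters no pocket. So a funnel of a mouth lies on a shortest $va$-path.

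Otherwise the escape lands in a segment $S$, and we may assume that it avoids the end bags of $S$. If its last vertex in $S$ is followed by another shore vertex, then we have taken that last vertex. If not, then by (V) the escape continues from $S$ inside the disc to an arc. So a funnel of $S$ lies on a shortest $va$-path.
\end{proof}

\subsection{Outside the Pockets}

\begin{lem}\label{lem:outside}
At most $O(Mr^{h-1})$ representatives belong to no pocket.
\end{lem}

\begin{proof}
We work in the original graphs $W$ and $W_0$. Let $T$ consist of $A$, $Z$ and the bags of the cuts of $\Sigma(\TT_2)$. Thus $|T|=O(M)$. Let $T_0:=T\cap V(W_0)$. If $v$ belongs to no pocket, then every vertex of $Q_v$ that is not plain lies in $T$.

\textbf{Case 1.} $Q_v$ contains a plain vertex and at most one boundary vertex. Then $Q_v\setminus Z$ is a clique of $W_0$. So it is a vertex, an edge or a facial triangle. Also, every apex in $Q_v$ is major.

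Let $T^+$ consist of $T_0$ and the vertices of all mouths. By (P1), $|T^+|=O(Mr)$. Let $u$ be the first vertex of $P(v,a)$ that lies in $T^+$ or is not plain. If $u$ is an apex, then it is major. Otherwise $u\in T^+$. Indeed, a boundary vertex outside $T^+$ lies in some $V_\Lambda$, and the path cannot reach it without first meeting a mouth of $\Lambda$.

Hence the profile of $v$ is determined by two things: its profile on the major apices, and the profile on $T^+$, measured in $W_0$, of its source restricted to $Q_v\setminus Z$. By Lemma~\ref{lem:surf}, the number of possibilities is at most $(r+2)^{h-5}\cdot O(Mr\cdot r^3)=O(Mr^{h-1})$.

\textbf{Case 2.} $Q_v$ contains no plain vertex, or at least two boundary vertices. Then each vertex of $Q_v\setminus T$ is plain and has at least two neighbours in $T_0$. By Euler's formula, $O(M)$ plain vertices have three or more neighbours in $T_0$.

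For each plain vertex outside $T_0$ with exactly two neighbours in $T_0$, regard the path through it as an edge. This gives an embedded multigraph on $T_0$. Add an isolated vertex inside each vortex disc. A \emph{bundle} is a maximal sequence of parallel edges in which consecutive edges bound a disc face. By Euler's formula there are $O(M)$ bundles.

Let $T'$ consist of $T$, the plain vertices with three or more neighbours in $T_0$, and the middle vertices of the first and last edges of all bundles. Then $|T'|=O(M)$. If $Q_v\subseteq T'$, then $v$ is guarded by one of the $O(M)$ cliques in $T'$. Otherwise $Q_v$ contains a vertex strictly inside the disc covered by a bundle. The interior of this disc contains no vertex of $A$ and no boundary vertex. So $v$ is guarded by $Z$ and the four vertices on the boundary of the disc. In all, we have used $O(M)$ guards of bounded size, and Lemma~\ref{lem:vc} applies.
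\end{proof}

\subsection{Proof of the Upper Bound}

We now prove \eqref{eq:goal}. By Lemma~\ref{lem:outside}, at most $c_2Mr^{h-1}$ representatives belong to no pocket. Choose $c_3\geq1$ so that there are at most $c_3mr$ irregular pockets and at most $c_3(M+mr)$ arrows. Let $\lambda:=4c_1c_3$.

By Lemmas~\ref{lem:vc} and \ref{lem:guard}, at most $c_4r^{h-1}$ representatives belong to any regular pocket that is in at most $\lambda$ arrows. To every other pocket we apply (P3). With (P1), this gives
\[
N\leq(c_2+3c_4)Mr^{h-1}+\mu\Bigl(c_3mr+\frac{c_3(M+mr)}{\lambda}\Bigr).
\]
Put $\mu:=4c_1(c_2+3c_4)r^{h-1}$. By \eqref{eq:M},
\[
N\leq\frac{\mu M}{2c_1}+2c_3\mu mr\leq\frac N2+\frac{\mu m}{2}+2c_3\mu mr.
\]
Thus $N=O(\mu mr)=O(mr^h)$, and Theorem~\ref{thm:minor} follows.\qed

\section{Graphs with Large Order}\label{sec:lower}

Joret and Rambaud \cite{JR} constructed graphs of treewidth $s-1$ with $\Omega_s(|A|r^s)$ profiles, and \cite{BBFQR} notes the corresponding bound for metric dimension. So the exponents below are not new. We give a direct construction in which all vertices are resolved. The stacking of copies is modelled on the planar example in \cite{BDFHMP}.

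\begin{thm}\label{thm:lower}
For $\beta\geq s\geq2$ and $D\geq2s$, there is a connected graph with treewidth at most $s-1$, metric dimension at most $\beta$, diameter at most $D$, and $\Omega_s(\beta D^s)$ vertices.
\end{thm}

\begin{proof}
Let $t:=\lfloor D/(2s)\rfloor+1$. We define graphs $H_j$ with sets $S_j$ of size $j$ and a vertex $o\in S_j$. Let $H_1$ be a path on $t$ vertices with end $o$, and let $S_1:=\{o\}$. To form $H_{j+1}$, take copies $H_j\times\{i\}$ for $1\leq i\leq t$. Join $(a,i)$ to $(a,i+1)$ for all $a\in S_j$ and $i<t$. Let $S_{j+1}:=(S_j\times\{1\})\cup\{(o,t)\}$, and let $(o,1)$ be the new $o$. For $a\in S_j$,
\begin{equation}\label{eq:stack}
\dist((v,i),(a,i'))=\dist(v,a)+|i-i'|.
\end{equation}
So the distances to $(o,1)$ and $(o,t)$ determine $i$, and then $S_j\times\{1\}$ determines $v$. By induction, $S_j$ resolves $H_j$. Also $H_j$ has $t^j$ vertices, all within distance $j(t-1)$ of $o$.

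Suppose that $H_j$ has a tree-decomposition of width $j$ with $S_j$ in one of its sets, as is true for $j=1$. Sweep from $S_j\times\{1\}$ to $S_j\times\{t\}$, advancing one vertex at a time, and attach the decompositions of the copies. This shows that $H_{j+1}$ has treewidth at most $j$. Adding $(o,t)$ to every set continues the induction.

By \eqref{eq:stack} and induction, a vertex $u$ of $H_s$ satisfies
\begin{equation}\label{eq:hair}
\dist(u,a)=\dist(u,o)+\dist(o,a)\quad\text{for all }a\in S_s
\end{equation}
only if it lies on the pendant copy of $H_1$ at $o$. Delete this path, except for $o$. Take $q:=\lfloor(\beta-1)/(s-1)\rfloor\geq\beta/(2s)$ copies of the result, and identify their vertices $o$.

The copies of $S_s$ contain at most $\beta$ vertices. They form a resolving set, since two unresolved vertices in different copies would satisfy \eqref{eq:hair}. The diameter is at most $2s(t-1)\leq D$, and the order is $q(t^s-t)+1=\Omega_s(\beta D^s)$.
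\end{proof}

Graphs of treewidth at most $2$ are planar. So by Theorems~\ref{thm:surf} and \ref{thm:lower}, the maximum order of a planar graph is $\Theta(\beta D^3)$ for $\beta\geq3$ and $D\geq6$.

The term $gD^3$ is also needed. Take $s=4$, and use only $j:=\min\{t,\lfloor g/4\rfloor+1\}$ copies of $H_3$ in the step that forms $H_4$. Each copy after the first requires at most two handles, so the Euler genus is at most $g$. The metric dimension is at most $4$, and the order is $jt^3$. Hence Theorem~\ref{thm:surf} is tight whenever $\beta\geq4$, $D\geq8$ and $g\leq D$.

Finally, graphs of treewidth at most $h-2$ have no $K_h$ minor. So for $\beta\geq h-1$ and $D\geq2h-2$, the maximum order of a $K_h$-minor-free graph is $\Theta(\beta D^4)$ if $h=5$. If $h\geq6$, it lies between $\Omega_h(\beta D^{h-1})$ and $O_h(\beta D^h)$.

\end{document}
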